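\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Tr}{\operatorname{Tr}(\phi^3)}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Gb}{\overline{G}}

\title{Hidden zeros and locality at one loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Backus and Rodina conjectured that the $n$-point one-loop integrand
  of $\Tr$ theory is determined by its mountain zeros, without any
  assumption of locality. We show that this is false for all
  $n\geq 6$, and that it becomes true for all $n\geq2$ once the
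  rectangle zeros are added: up to a scalar, the integrand is then the
  only solution among all polynomials of degree at most $n$ in the
  propagators. At tree level, we disprove the conjecture that hidden
  zeros determine the amplitudes of the non-linear sigma model.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

This article is concerned with sums of fractions indexed by
triangulations, and with recognizing such a sum from the places where
it vanishes. The basic example is obtained by attaching a variable
$X_{ab}$ to each diagonal of an $n$-gon and adding the fractions
$\prod 1/X_{ab}$ over all triangulations. This is the tree amplitude
of $\Tr$ theory. It is \emph{local}, meaning that the diagonals in any
one denominator are distinct and do not cross. The equality of all its
coefficients is the form taken here by \emph{unitarity}.

Arkani-Hamed, Cao, Dong, Figueiredo and He \cite{ACDFH} found that this
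amplitude vanishes on some linear subspaces, called hidden zeros, and
that the amplitude of the non-linear sigma model vanishes on the same
subspaces. They observed for small $n$ that both amplitudes are
recovered from a non-local ansatz by imposing these zeros, and even by
imposing only the so-called skinny ones. For $\Tr$ and arbitrary $n$,
uniqueness among local functions was proved by Rodina \cite{R1}, and
the assumption of locality was removed by Rodina, Sellaroli and Ni
\cite{RSN}.

At one loop, the polygon has a puncture and the sum over triangulations
is called the surface integrand. Backus and Rodina \cite{BR} showed
that it vanishes on $2n$ subspaces, the big mountains, and that this
characterizes it among local functions. They conjectured that locality
is again superfluous, and checked this for $n\leq4$. Other zeros of
loop integrands have been found since \cite{Z,R2}, but the uniqueness
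theorems known to us beyond tree level all assume locality; see the
accounts in \cite{R2,R3}.
\bigskip

We settle the question at one loop. The conjecture of \cite{BR} fails
for every $n\geq6$ (Proposition~\ref{prop.counter}). Our main result
(Theorem~\ref{thm.main}) is that locality and unitarity nevertheless
follow from zeros, for every $n\geq2$, if one uses $n$ of the mountains
together with the one-loop counterparts of the tree zeros, which we
call rectangles. The ansatz may even be enlarged, as the only condition
that we put on it is a bound on the degree.

As in \cite{RSN}, an unwanted configuration of curves is excluded by
finding one zero which is incompatible with it. In the presence of a
puncture, we apply this to leading monomials, using the broken circuits
of Proudfoot and Speyer \cite{PS}. The rectangles leave four possible
shapes for a leading monomial, and the mountains then leave a single
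monomial.

We also show that two of the observations of \cite{ACDFH} do not
persist for large $n$. The skinny zeros do not determine the $\Tr$
amplitude when $n\geq12$, and all the zeros together do not determine
the sigma model amplitude when $n=50$.
\bigskip

Here is the plan.

Section 1 recalls the integrand and a fact about reciprocals of linear
forms.

Section 2 introduces mountains and rectangles, gives the counterexample
to the conjecture of \cite{BR}, and checks that the integrand vanishes
on both families.

Section 3 describes the sets of curves allowed by the rectangles.

Section 4 tests these sets against the mountains and concludes the
proof of the main theorem.

Section 5 contains the two counterexamples at tree level.

\section{Background}

\subsection{The one-loop integrand}

We work over $\mathbb{C}$ and fix $n\geq2$. The \emph{vertices} of the
punctured polygon are the elements of $\ZZ/n$, represented by integers.

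An \emph{arc} is a pair of integers $[a,b]$ with $1\leq b-a\leq n$, up
to simultaneous translation by $n$. Its \emph{length} is $b-a$. Arcs of
length $1$ are \emph{sides}, the other arcs are \emph{chords}, and the
chord $[a,a+n]$ is the \emph{tadpole} based at $a$. An arc
\emph{covers} the side $[v,v+1]$ if it has a representative with
$a\leq v<b$, and \emph{passes over} the vertex $v$ if it has one with
$a<v<b$. Each vertex $a$ is also the base of a positive and a negative
\emph{spoke}, which join it to the puncture. A \emph{curve} is a chord
or a spoke.

Kinematic space has one coordinate for each curve, written $X_{ab}$ for
chords and $Y_a^{\pm}$ for spokes. For sides we set $X_{a,a+1}=0$. The
reciprocals $x_{ab}=1/X_{ab}$ and $y_a^\pm=1/Y_a^\pm$ of the
coordinates are the \emph{propagators}. A polynomial in the propagators
\emph{vanishes} on a linear subspace if it is zero at all points of the
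subspace whose coordinates are nonzero. Such points will be dense in
every subspace considered.

The Berends--Giele currents \cite{BG} are defined by $J[a,a+1]=1$ and
\begin{equation}
  \label{eq.J}
  X_{ab}\,J[a,b]=\sum_{a<c<b}J[a,c]\,J[c,b].
\end{equation}
Thus, for a chord, $J[a,b]$ is $x_{ab}$ times the sum over the
triangulations of the polygon with vertices $a,\dots,b$. The integrand
of \cite{AHST,BR} is $\I_n=\I_n^++\I_n^-$, where
\begin{equation}
  \label{eq.I}
  \I_n^\pm=\sum_{s\geq1}\ \sum_{1\leq v_1<\dots<v_s\leq n}
  y^\pm_{v_1}J[v_1,v_2]\;y^\pm_{v_2}J[v_2,v_3]\cdots
  y^\pm_{v_s}J[v_s,v_1+n].
\end{equation}
It is homogeneous of degree $n$ in the propagators. For example,
\begin{equation}
  \I_2^\pm=y_1^\pm y_2^\pm+y_1^\pm x_{13}+y_2^\pm x_{24}.
\end{equation}
In \cite{BR} both indices are reduced modulo $n$, so that our
$X_{a,a+n}$ is written $X_{a,a}$.

\subsection{Reciprocals of linear forms}

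The following lemma is a consequence of the description of the
relations among reciprocals of linear forms in \cite{PS}. We include a
direct proof.

\begin{lemma}
  \label{lem.PS}
  Let $\ell_1,\dots,\ell_N$ be nonzero linear forms on a vector space,
  and let $F(z_1,\dots,z_N)$ be a nonzero polynomial such that
  $F(1/\ell_1,\dots,1/\ell_N)=0$. Let $G$ be the set of indices of the
  variables in the leading monomial of $F$, for the lexicographic order
  with $z_1>\dots>z_N$. Then some $\ell_j$ is a linear combination of
  the $\ell_i$ with $i\in G$ and $i<j$.
\end{lemma}

\begin{proof}
  We use induction on $N$, the hypothesis being impossible for $N=0$.
  Let $d$ be the degree of $F$ in $z_1$ and $F_1$ the coefficient of
  $z_1^d$. If $d=0$, discard $\ell_1$. Otherwise $1\in G$, and we are
  done if another $\ell_j$ is proportional to $\ell_1$. If none is,
  multiply the relation by $\ell_1^d$ and restrict it to $\ker\ell_1$.
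  This gives $F_1(1/\ell_2,\dots,1/\ell_N)=0$ on $\ker\ell_1$. The
  linear relation provided by induction holds on the whole space after
  adding a multiple of $\ell_1$.
\end{proof}

\begin{definition}
  Suppose that the curves are totally ordered. A set $G$ of curves is
  \emph{active} on a subspace $Z$ if the coordinate of some curve $g$
  is, on $Z$, a linear combination of the coordinates of elements of
  $G$ strictly larger than $g$.
\end{definition}

By Lemma~\ref{lem.PS}, if a nonzero polynomial in the propagators
vanishes on $Z$, then the set of curves in its lexicographically
leading monomial is active on $Z$.

\section{Two families of zeros}

\subsection{Mountains}

\begin{definition}
  For a vertex $v$, the \emph{mountain} $M_v$ is the subspace given by
  \begin{equation}
    \label{eq.mountain}
    X_{ab}=Y_a^++Y_b^-\qquad
    \text{for all arcs $[a,b]$ covering $[v,v+1]$.}
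  \end{equation}
  This includes the equation $Y_v^++Y_{v+1}^-=0$.
\end{definition}

These subspaces and their images under the exchange of $Y^+$ and $Y^-$
are the $2n$ big mountains of \cite{BR}. Indeed, the defining equations
given there amount to \eqref{eq.mountain} for the arcs of lengths $n$
and $n-1$, and to the vanishing of
\begin{equation}
  c_{ab}=X_{ab}+X_{a-1,b+1}-X_{a,b+1}-X_{a-1,b}
\end{equation}
for the shorter arcs covering $[v,v+1]$. One gets \eqref{eq.mountain}
by decreasing induction on the length.

The ansatz of \cite{BR} is the span of all products of $n$ propagators
which do not contain both a $y^+$ and a $y^-$. The conjecture is that
an element of this space vanishing on the $2n$ big mountains is a
multiple of $\I_n$.

\begin{proposition}
  \label{prop.counter}
  This conjecture is false for every $n\geq6$, even for functions with
  simple poles.
\end{proposition}

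\begin{proof}
  For $2\leq b-a\leq n-2$, the fraction
  \begin{equation}
    D_{ab}=\frac{c_{ab}}{X_{ab}\,X_{a-1,b+1}\,X_{a,b+1}\,X_{a-1,b}}
  \end{equation}
  is a cubic polynomial in the propagators. If $[a,b]$ covers a side,
  so do the three other chords, and $D_{ab}$ vanishes on both big
  mountains attached to this side. Every side is covered by $[0,n-2]$
  or by $[n-2,n]$. Hence
  \begin{equation}
    D_{0,n-2}\;D_{n-2,n}\;
    \Bigl(\,\prod_{i=1}^{n-6}y_i^++\prod_{i=1}^{n-6}y_i^-\Bigr)
  \end{equation}
  vanishes on all big mountains. It is a nonzero element of the ansatz,
  and its poles are simple because the eight chords involved are
  distinct. Unlike $\I_n$, it does not contain $y_1^+\cdots y_n^+$.
\end{proof}

\begin{note}
  It was already noticed in \cite{BR} that numerators can satisfy the
  zeros trivially in the ansatz for one-loop sigma model integrands.
  Whether the big mountains alone suffice for $n=5$ is not decided here.
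\end{note}

\subsection{Rectangles}

An \emph{interval} is a set $V=\{p,\dots,q\}$ with $1\leq q-p\leq n-1$,
up to translation by $n$. The \emph{classes} of $V$ are the following
disjoint sets of arcs and spokes:
\begin{itemize}
\item for each $u$ with $q-n<u<p$, the set of all $[u,v]$ with
  $v\in V$;
\item for each $w$ with $q<w<p+n$, the set of all $[v,w]$ with
  $v\in V$;
\item the \emph{round class}, made of all $[v,v'+n]$ with $v,v'\in V$
  and $v'\leq v$;
\item for each sign, the set of spokes of this sign based in $V$.
\end{itemize}
The members of a class become homotopic when $V$ is contracted to a
point. Arcs with no end in $V$, and arcs $[a,b]$ with
$p\leq a<b\leq q$, belong to no class. Given numbers
$(\beta_v)_{v\in V}$, we put $\beta(g)=\beta_v+\beta_{v'}$ for a member
$g=[v,v'+n]$ of the round class. For a member $g$ of another class, we
put $\beta(g)=\beta_v$, where $v$ is its end in $V$.

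\begin{definition}
  The \emph{rectangle} $R_V$ is the set of points for which there exist
  numbers $\beta_v$, and a number $\gamma_C$ for each class $C$, such
  that each member $g$ of each class $C$ has coordinate
  $\gamma_C+\beta(g)$. Sides are included, with coordinate $0$.
\end{definition}

A class contains at most one side, and $\gamma_C$ is then determined by
the $\beta_v$. All the remaining parameters are free. Distinct members
of a class have distinct forms $\beta(g)$, so no curve has coordinate
identically zero on $R_V$.

\begin{note}
  On a polygon without puncture, the same recipe gives the hidden zeros
  of \cite{ACDFH}. Extensions of these zeros to loop integrands appear
  in \cite{Z} and, under the name of boundary zeros, in \cite{R2}. We
  claim no novelty for the vanishing statement below, which for
  mountains is due to \cite{BR}.
\end{note}

\subsection{Vanishing of the integrand}

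We need a version of the splitting property of \cite{ACDFH,CDHS}.

\begin{lemma}
  \label{lem.split}
  Let $[a,b]$ be an arc and $a\leq v<b$. If $X_{cd}=X_{c,v+1}+X_{vd}$
  whenever $a\leq c\leq v<d\leq b$, then $J[a,b]=J[a,v+1]\,J[v,b]$.
\end{lemma}

\begin{proof}
  This is clear for a side. For a chord, \eqref{eq.J} and induction on
  the length give
  \begin{align*}
    X_{ab}J[a,b]&=\sum_{a<c\leq v}J[a,c]J[c,v+1]J[v,b]
      +\sum_{v<c<b}J[a,v+1]J[v,c]J[c,b]\\
    &=(X_{a,v+1}+X_{vb})\,J[a,v+1]\,J[v,b].\qedhere
  \end{align*}
\end{proof}

\begin{proposition}
  \label{prop.vanish}
  Both $\I_n^+$ and $\I_n^-$ vanish on every rectangle, and $\I_n$
  vanishes on every mountain.
\end{proposition}

\begin{proof}
  For $V=\{p,\dots,q\}$, let $U$ be the strictly upper triangular
  matrix indexed by $V$ with entries $J[a,b]$. Consider the row vector
  $r$ and the column vector $l$ with entries $r_v=J[p-1,v]$ and
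  $l_v=J[v,q+1]$. Equation \eqref{eq.J} says that
  \begin{equation}
    \label{eq.eigen}
    r\,\bigl(\diag(X_{p-1,v})-U\bigr)=0,\qquad
    \bigl(\diag(X_{v,q+1})-U\bigr)\,l=0.
  \end{equation}
  Expanding an inverse as a finite geometric series, we also have
  \begin{equation}
    \label{eq.W}
    W^\pm:=r\,\bigl(\diag(Y_v^\pm)-U\bigr)^{-1}l
    =\sum r_{v_1}\,y^\pm_{v_1}J[v_1,v_2]\cdots
    J[v_{s-1},v_s]\,y^\pm_{v_s}\,l_{v_s},
  \end{equation}
  where the sum is over the nonempty subsets $\{v_1<\dots<v_s\}$ of $V$.

  Let us first work on $R_V$, where $X_{p-1,v}=\beta_v-\beta_p$ and
  $X_{v,q+1}=\beta_v-\beta_q$. The two matrices in \eqref{eq.eigen}
  differ by the nonzero scalar $X_{p-1,q}$, so that $rl=0$. Moreover
  $r(\diag(Y_v^\pm)-U)=Y_p^\pm r$, whence $W^\pm=rl/Y_p^\pm=0$.
  Lemma~\ref{lem.split}, used with $v=p-1$ and with $v=q$, shows that
  arcs $[a,b]$ satisfy
  \begin{equation}
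    \label{eq.factor}
    \begin{aligned}
    J[a,b]&=J[a,p]\,r_b&&\text{if } a<p\leq b\leq q,\\
    J[a,b]&=l_a\,J[q,b]&&\text{if } p\leq a\leq q<b.
    \end{aligned}
  \end{equation}
  It follows that
  \begin{equation}
    \label{eq.zero}
    J[a,b]=0\qquad\text{if } a<p \text{ and } q<b.
  \end{equation}
  Indeed, the terms of \eqref{eq.J} with $p\leq c\leq q$ add up to
  $J[a,p]\,(rl)\,J[q,b]$, and the others vanish by induction on the
  length.

  The terms of \eqref{eq.I} are indexed by nonempty sets $S$ of
  vertices. Those with $S\cap V=\emptyset$ vanish by \eqref{eq.zero}.
  Group the others according to $S\setminus V$. By \eqref{eq.factor},
  the sum of each group is a multiple of $W^\pm$. For the group with
  $S\subseteq V$, this uses
  $J[v_s,v_1+n]=l_{v_s}J[q,p+n]\,r_{v_1}$. Hence $\I_n^\pm=0$.

  For the mountains, it is enough by rotation to work on $M_n$. Take
  $V=\{1,\dots,n\}$. Lemma~\ref{lem.split} gives
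  $J[v_s,v_1+n]=l_{v_s}r_{v_1}$, so that $\I_n^\pm=W^\pm$. Here
  $X_{0v}=Y_v^--Y_1^-$ and $X_{v,n+1}=Y_v^+-Y_n^+$. By
  \eqref{eq.eigen}, we get $W^-=rl/Y_1^-$ and $W^+=rl/Y_n^+$. These
  cancel since $Y_n^++Y_1^-=0$.
\end{proof}

\section{Sets of curves allowed by the rectangles}

In this section and the next, $G$ is a set of curves, and $\Gb$ is the
union of $G$ and the set of all sides.

\subsection{Bigons}

\begin{definition}
  A \emph{bigon} on $V=\{p,\dots,q\}$ is a pair of distinct elements of
  $\Gb$ lying in the same class of $V$. It is \emph{exceptional} if it
  consists of $[q,p+n]$ and of an arc $[v,v'+n]$ with $p<v'\leq v<q$.
  Otherwise it is \emph{regular}.
\end{definition}

\begin{lemma}
  \label{lem.bigon}
  If $G$ is active on $R_V$ for some order, then there is a regular
  bigon on $V$.
\end{lemma}

\begin{proof}
  Suppose that there is none. Then every class has at most one member
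  in $\Gb$, except that the round class may have exactly two, forming
  an exceptional bigon. It is enough to show that the coordinates of the
  elements of $G$ are linearly independent on $R_V$ and that their span
  contains no other coordinate.

  In each class $C$ which meets $\Gb$, let $g_C$ be its member in $\Gb$,
  taking $g_C=[q,p+n]$ in the exceptional case. If $C$ contains a side,
  this side is $g_C$. The coordinate of $g\in C$ is that of $g_C$ plus
  $\beta(g)-\beta(g_C)$. We can therefore take as free parameters for
  $R_V$ the $\beta_v$, the coordinates of the $g_C$ which are not sides,
  the $\gamma_C$ of the classes disjoint from $\Gb$, and the coordinates
  of the curves lying in no class.

  If there is no bigon, the coordinates of the elements of $G$ are some
  of these parameters, and any other coordinate involves a further
  parameter. This proves the claim in that case.

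  An exceptional bigon adds to the span the nonzero form
  $\lambda=\beta_v+\beta_{v'}-\beta_p-\beta_q$. We must check that
  $\beta(g)-\beta(g_C)$ is not proportional to $\lambda$ when
  $g\notin\Gb$. Outside the round class, this difference involves two
  of the $\beta$'s, whereas $\lambda$ involves at least three. In the
  round class, it has the form $\beta_a+\beta_b-\beta_p-\beta_q$. The
  coefficients of $\beta_p$ and $\beta_q$ can be equal and nonzero only
  if both are $-1$, and proportionality then forces $g=[v,v'+n]$.
\end{proof}

\subsection{Filled arcs}

\begin{definition}
  The \emph{filled} arcs are defined by induction on the length. All
  sides are filled. A chord $[a,b]$ is filled if it belongs to $G$ and
  there is a $c$ with $a<c<b$ such that $[a,c]$ and $[c,b]$ are filled.
  We choose one such vertex $c$ and call it the \emph{apex} of the
  chord. A \emph{junction} is a vertex over which no filled arc passes.
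\end{definition}

By induction on the length, a filled arc passing over a vertex $v$
contains a filled chord with apex $v$, possibly itself. So if there are
$m$ junctions, there are at least $n-m$ filled chords.

\begin{proposition}
  \label{prop.shapes}
  Suppose that $|G|\leq n$ and that there is a regular bigon on every
  interval. Then one of the following holds.
  \begin{itemize}
  \item[(A)] $G$ has no spoke, and some vertex is passed over by at most
    one chord of $G$.
  \item[(B)] $G$ has no spoke, and there is a set $K$ of at least two
    vertices such that $G$ contains the tadpoles based in $K$, while its
    other chords pass over no vertex of $K$.
  \item[(C)] $G$ has exactly one spoke, and some vertex other than its
    base is passed over by no chord of $G$.
  \item[(D)] $G$ has at least one spoke, all its spokes have the same
    sign, and no chord of $G$ passes over the base of any of them.
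  \end{itemize}
\end{proposition}

\begin{proof}
  Let $K$ be the set of junctions, $m=|K|$, and let $G_1$ be the set of
  elements of $G$ which are not filled chords. Then $|G_1|\leq m$.

  If $m=0$, then $G$ consists of $n$ filled chords with distinct
  apexes. Let $g$ be one of maximal length. A chord of $G$ passing over
  the apex of $g$ contains $g$, hence equals $g$, and (A) holds. If
  $m=1$, then $G_1$ has at most one element. We are in case (C) or (D)
  if $G_1$ consists of a spoke, and in case (A) otherwise.

  Assume from now on that $m\geq2$. The $m$ intervals going from one
  junction to the next will be called \emph{segments}. Each filled arc
  $g$ lies inside a unique segment $\sigma(g)$, and belongs to no class
  of that segment. Choose a regular bigon on each segment. Let $\Gamma$
  be the multigraph with node set $G_1\cup\{*\}$ whose $m$ edges are
  these bigons, every filled arc being replaced by $*$. Each edge is
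  labelled by its segment.

  There is no loop at $*$. Indeed, if $p$ and $q$ are the ends of a
  segment, a filled member of one of its classes must be of the form
  $[u,p]$, $[q,w]$ or $[q,p+n]$, so each class has at most one.

  For an arc $g$, let $\chi(g)$ be the indicator function of the set of
  sides covered by $g$. If two arcs $g,h$ form a bigon on a segment,
  then $\chi(g)-\chi(h)$ is supported on the sides inside this segment.
  It is zero only if $g$ and $h$ are both tadpoles. Distinct segments
  have no side in common.

  \medskip
  \emph{No cycle of $\Gamma$ contains $*$.} Such a cycle would give arcs
  $g_0,g_1,\dots,g_s$ with $s\geq2$, where $g_0$ and $g_s$ are filled,
  the others lie in $G_1$, and the pairs $\{g_{i-1},g_i\}$ are bigons on
  distinct segments $\tau_i$. The function $\chi(g_1)$ agrees with
  $\chi(g_0)$ outside $\tau_1$, and with $\chi(g_s)$ on $\tau_1$. We
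  have $\tau_1\neq\sigma(g_0)$. We also have $\chi(g_1)\neq\chi(g_0)$,
  because $g_0$ lies in a segment and so is not a tadpole. It follows
  that $\tau_1=\sigma(g_s)$ and
  \begin{equation}
    \chi(g_1)=\chi(g_0)+\chi(g_s).
  \end{equation}
  If $g_1$ is not a tadpole, it is therefore the concatenation of $g_0$
  and $g_s$ in some order. If it is a tadpole, then $m=2$, the arcs
  $g_0$ and $g_s$ are the two whole segments, and $s=2$. The base of
  $g_1$ then lies in both segments and is a junction, so that $g_1$ is
  again such a concatenation. In both cases $g_1$ is filled, which is a
  contradiction.

  \medskip
  \emph{Suppose that $\Gamma$ has a cycle.} Its nodes are either spokes
  of one sign or chords. In the second case, the differences of $\chi$
  along the cycle have disjoint supports and sum to zero, so all its
  nodes are tadpoles. In both cases, the nodes have distinct bases, and
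  each base lies in two segments, hence is a junction. Each edge thus
  joins curves based at the two ends of its segment, and the cycle must
  go through all $m$ junctions. As $|G_1|\leq m$, it exhausts $G_1$, and
  we obtain (D) or (B).

  \medskip
  \emph{Suppose that $\Gamma$ has no cycle.} It has $m$ edges and at
  most $m+1$ nodes, so it is a tree and $|G_1|=m$. Since spokes are
  adjacent only to spokes, $G$ has none. Root the tree at $*$. The
  \emph{parent} of $g\in G_1$ is the other arc of the bigon leading from
  $g$ towards the root. Say that $g$ \emph{gains} a junction if $g$
  passes over it and its parent does not.

  A chord gains at most one junction. To see this, let $p$ and $q$ be
  the ends of the segment carrying the bigon. Within a class of arcs
  $[u,v]$ only $p$ can be gained, and within a class of arcs $[v,w]$
  only $q$. In the round class, only $p$ and $q$ can be gained, and
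  $[v,v'+n]$ passes over $q$ exactly when $v<q$, and over $p$ exactly
  when $v'>p$. Gaining both would make the bigon exceptional.

  If a chord of $G$ passes over a junction, then this chord or one of
  its ancestors gains it. So if some junction is never gained, (A)
  holds. Otherwise each of the $m$ junctions is gained by exactly one of
  the $m$ elements of $G_1$, and each element gains one. The junction
  gained by a leaf is then passed over by this leaf only, and (A) holds
  again.
\end{proof}

\section{From the mountains to uniqueness}

\subsection{The graph of a mountain}

We shall use two total orders on curves:
\begin{equation}
  \begin{aligned}
    \text{first order:}&\quad
    \text{positive spokes}>\text{negative spokes}>\text{chords},\\
    \text{second order:}&\quad
    \text{positive spokes}>\text{chords}>\text{negative spokes}.
  \end{aligned}
\end{equation}
In both, longer chords are larger than shorter ones, and the remaining
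ties are broken arbitrarily.

Let $H_v$ be the simple graph whose nodes are a symbol $o$, the
\emph{left} nodes $a$ with $v-n<a\leq v$, and the \emph{right} nodes $b$
with $v<b\leq v+n$. Its edges are the positive spokes, joining $o$ to
the left nodes, the negative spokes, joining $o$ to the right nodes, and
the arcs $[a,b]$ with $a\leq v<b$. Give the nodes $o$, $a$ and $b$ the
potentials $0$, $Y_a^+$ and $-Y_b^-$. On $M_v$, the coordinate of an
edge is, up to sign, the difference of the potentials of its ends. The
only constraint is that $v$ and $v+1$ have the same potential. The
coordinates of the chords which are not edges of $H_v$ are free.

Consequently, if $G$ is active on $M_v$, then some curve $g$ is an edge
of $H_v$ whose ends are joined by a path of length at least two, each
edge of which is either the side $[v,v+1]$ or an element of $G$ larger
than $g$. We call $g$ a \emph{witness}. We write $H_v(G)$ for the
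subgraph formed by the edges lying in $\Gb$. If $H_v(G)$ is a disjoint
union of stars, each having only left leaves or only right leaves, there
is no witness.

The reflection $a\mapsto-a$, combined with the exchange of signs,
permutes the mountains. We refer to it as the mirror symmetry.

\begin{lemma}
  \label{lem.ABC}
  In cases \textup{(A)}, \textup{(B)} and \textup{(C)}, and for either
  order, there is a mountain on which $G$ is not active.
\end{lemma}

\begin{proof}
  We begin with a remark. Suppose that $G$ has no spoke and contains a
  chord $[a,b]$ with $a<k<b$. Suppose also that every other edge of
  $H_k(G)$ either starts at $k$ or is a connected component by itself.
  Then
  \begin{equation}
    \label{eq.ineq}
    G\text{ is active on }M_k\quad\Longrightarrow\quad k-a<b-k.
  \end{equation}
  Indeed, the edges starting at $k$ form a star. A witness must be a
  chord $[a,b']$ with $b'\neq b$, its path being $a,b,k,b'$. As $[a,b']$
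  is longer than $[k,b']$, the latter has to be the side, so $b'=k+1$.
  Then $[k,b]$ is a chord larger than $[a,k+1]$, which gives
  $b-k\geq k+1-a$.

  In case (A), let $k$ be the given vertex. If no chord of $G$ passes
  over $k$, then $H_k(G)$ is a star with right leaves, and there is no
  witness. If exactly one chord $[a,b]$ does, then activity on $M_k$
  gives $k-a<b-k$. By the mirror argument, activity on $M_{k-1}$ gives
  $b-k<k-a$. So one of them fails.

  In case (B), choose consecutive elements $k<k'$ of $K$ such that
  $2(k'-k)\leq n$. The edges of $H_k(G)$ which do not start at $k$ are
  the tadpoles $[c-n,c]$ with $c\in K$ and $k<c<k+n$. They are pairwise
  disjoint. Such a tadpole meets the star at $k$ only if $[k,c]\in\Gb$,
  and this forces $c=k'$. Thus \eqref{eq.ineq} applies to $[k'-n,k']$,
  and activity on $M_k$ would give $n<2(k'-k)$.

  In case (C), let $k$ be the given vertex. If the spoke is positive,
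  then $H_k(G)$ is the disjoint union of a star with right leaves and a
  single edge, so there is no witness for any order. The case of a
  negative spoke follows by mirror symmetry.
\end{proof}

\begin{lemma}
  \label{lem.D}
  Suppose that $G$ satisfies \textup{(D)} and is active on all
  mountains.
  \begin{enumerate}
  \item If the order is the second one, the spokes of $G$ are positive.
  \item If the order is the first one and the spokes of $G$ are
    positive, then $G$ contains all $n$ positive spokes.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $K$ be the set of bases of the spokes of $G$. For $k\in K$, no
  chord of $G$ passes over $k$, so the arcs in $H_{k-1}(G)$ form a star
  whose center is the right node $k$.

  (1) Suppose that the spokes are negative, and take any $k\in K$. They
  form a star centered at $o$ with $k$ among its leaves, and
  $H_{k-1}(G)$ is a tree. A witness would be either a positive spoke, or
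  a chord $[a,b]$ with $b>k$. In both cases its path contains the
  negative spoke at $k$, which is smaller than it. So $G$ is not active
  on $M_{k-1}$.

  (2) Suppose that $K\neq\ZZ/n$, and choose $k\in K$ with
  $k-1\notin K$. Let $j$ be the largest integer below $k$ which
  represents an element of $K$, so that $k-n\leq j\leq k-2$. In
  $H_{k-1}(G)$, the leaves of the star at $k$ are left nodes $a\geq j$,
  and those of the star at $o$ are left nodes $a\leq j$. The path of a
  witness cannot stay in one star, so it contains the chord $[j,k]$. The
  witness itself is either a spoke or a chord $[a,k]$ with $a<j$. In
  both cases it is larger than $[j,k]$. So $G$ is not active on
  $M_{k-1}$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}
  \label{thm.main}
  Let $n\geq2$, and let $F$ be any polynomial of degree at most $n$ in
  the propagators $x_{ab}$, $y_a^+$ and $y_a^-$. Then $F$ vanishes on
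  all mountains $M_v$ and on all rectangles $R_V$ if and only if it is a
  scalar multiple of $\I_n$.
\end{theorem}

\begin{proof}
  Call \emph{solution} a polynomial of degree at most $n$ with these
  zeros. By Proposition~\ref{prop.vanish}, $\I_n$ is a solution.

  Let $F$ be a nonzero solution, and let $G$ be the set of curves in its
  leading monomial for one of the two orders. Then $|G|\leq n$, and $G$
  is active on all mountains and rectangles by Lemma~\ref{lem.PS}.
  Lemma~\ref{lem.bigon}, Proposition~\ref{prop.shapes} and
  Lemma~\ref{lem.ABC} show that $G$ satisfies (D).

  Take the second order. By Lemma~\ref{lem.D}(1), some $y_a^+$ occurs in
  $F$. Now take the first order. The largest variable occurring in $F$
  is some $y_a^+$, and it divides the leading monomial. By
  Lemma~\ref{lem.D}(2) and the bound on the degree, this monomial is
  $y_1^+\cdots y_n^+$.

  So the coefficient of $y_1^+\cdots y_n^+$ is an injective linear form
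  on the space of solutions. This space is therefore spanned by $\I_n$.
\end{proof}

\begin{note}
  Crossing curves, multiple poles, terms without spokes and terms mixing
  the two signs are all permitted in Theorem~\ref{thm.main}, and are all
  eliminated by the zeros. Neither family can be dropped: $\I_n^+$
  vanishes on the rectangles, and for $n\geq6$
  Proposition~\ref{prop.counter} gives other polynomials vanishing on
  the mountains.
\end{note}

\section{Counterexamples at tree level}

We now consider an $n$-gon without puncture, with one coordinate
$X_{ab}=X_{ba}$ for each diagonal and with $X_{a,a+1}=0$. Let $V$ be a
set of consecutive vertices with $2\leq|V|\leq n-2$. The hidden zero
$Z_V$ of \cite{ACDFH} is the set of points such that
\begin{equation}
  X_{uv}=\gamma_u+\beta_v\qquad\text{for all }u\notin V,\ v\in V,
\end{equation}
for some numbers $\gamma_u$ and $\beta_v$. It is unchanged when $V$ is
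replaced by its complement, and is \emph{skinny} when one of these two
sets has two elements. The two sides joining $V$ to its complement will
be called the \emph{ends} of $Z_V$.

\subsection{Cumulants of currents}

A \emph{block} is a path $a,a+1,\dots,b$ along the boundary with
$4\leq b-a\leq n-2$. Its \emph{inner sides} are its sides other than the
first and the last. We set
\begin{equation}
  \label{eq.kappa}
  \kappa[a,b]=\sum_{s\geq0}\ \sum_{a<i_1<\dots<i_s<b-1}(-1)^s\,
  J[a,i_1+1]\,J[i_1,i_2+1]\cdots J[i_s,b],
\end{equation}
where the term with $s=0$ is $J[a,b]$. This is the formula for Boolean
cumulants \cite{SW}, with currents in place of moments. The polynomial
$\kappa[a,b]$ is homogeneous of degree $b-a-1$ in the propagators, and
its monomials are squarefree. It is nonzero, since $x_{ab}$ occurs only
in the term with $s=0$.

\begin{lemma}
  \label{lem.kappa}
  If an end of $Z_V$ is an inner side of the block, then $\kappa[a,b]$
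  vanishes on $Z_V$.
\end{lemma}

\begin{proof}
  After reflecting the polygon and replacing $V$ by its complement if
  necessary, we may assume that $V=\{p,\dots,q\}$, that $[p-1,p]$ is an
  inner side, and that $a,\dots,p-1$ are not in $V$. We claim that
  \begin{equation}
    J[c,d]=J[c,p]\,J[p-1,d]\qquad\text{for }a\leq c<p\leq d\leq b.
  \end{equation}
  The proofs of \eqref{eq.factor} and \eqref{eq.zero} for an arc only
  use the arcs inside it, so they apply here. For $d\leq q$, the claim
  is \eqref{eq.factor}. For $d>q$, both sides vanish by
  \eqref{eq.zero}. Hence inserting $p-1$ among the indices of
  \eqref{eq.kappa}, or removing it, changes a term into its opposite.
\end{proof}

The ansatz of \cite{ACDFH} for $\Tr$ is the span of the products of
$n-3$ distinct propagators.

\begin{theorem}
  For $n\geq12$, this ansatz contains a function which vanishes on all
  skinny zeros and is not a multiple of the amplitude.
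\end{theorem}

\begin{proof}
  Cut the boundary into three blocks and multiply their cumulants. The
  product is a nonzero element of the ansatz. If $V=\{i,i+1\}$, the ends
  of $Z_V$ are the two neighbors of the side $[i,i+1]$. As blocks have
  at least four sides, one of these neighbors is an inner side of the
  block containing $[i,i+1]$, and Lemma~\ref{lem.kappa} applies. If $k$
  is a vertex common to two blocks, the product does not involve
  $X_{k-1,k+1}$, whereas the amplitude does.
\end{proof}

\subsection{The non-linear sigma model}

Let $n$ be even. Call $X_{ab}$ \emph{even} or \emph{odd} according to
the parity of $b-a$. The sigma model amplitude is homogeneous of degree
$1$ in the $X_{ab}$, with simple poles in the odd variables. In
\cite{ACDFH}, one considers such functions whose numerator over the
common denominator is at most linear in each variable. This holds for
the fractions
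\begin{equation}
  \label{eq.ansatz}
  \frac{\text{product of $k$ distinct even variables}}
       {\text{product of $k-1$ distinct odd variables}},
  \qquad 1\leq k\leq \frac n2-1.
\end{equation}
There are $51$ of them for $n=6$ and $6700$ for $n=8$, which are exactly
the numbers of parameters reported in \cite{ACDFH}. In these two cases
the hidden zeros leave only the amplitude. The conjecture
\cite{ACDFH,R1} is that they always do.

\begin{theorem}
  Let $n=10s$ with $s\geq5$. The linear combinations of the fractions
  \eqref{eq.ansatz} which vanish on all hidden zeros form a space of
  dimension at least two.
\end{theorem}

\begin{proof}
  We use the shift of \cite{ACDFH}, which adds
  $\frac12\bigl((-1)^a+(-1)^b\bigr)\delta$ to $X_{ab}$. It preserves
  every $Z_V$. Put
  \begin{gather*}
    \rho_a=\frac{X_{a,a+2}+X_{a+1,a+3}}{X_{a,a+3}},\\
    \begin{aligned}
    P={}&\rho_0(X_{35}+X_{04})+\rho_1(X_{04}+X_{15})
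        +\rho_2(X_{15}+X_{02})\\
      &-(X_{02}+X_{13}+X_{24}+X_{35}+X_{04}+X_{15}).
    \end{aligned}
  \end{gather*}
  As $\delta\to\infty$, the shifted currents satisfy
  \begin{align*}
    \delta\,J[a,a+2]&\to(-1)^a, &
    \delta^2J[a,a+3]&\to-\rho_a,\\
    \delta^3J[a,a+4]&\to(-1)^a(1-\rho_a-\rho_{a+1}), &
    \delta^4J[0,5]&\to P/X_{05}.
  \end{align*}
  The first three limits are read from \eqref{eq.J}. In the last one,
  the first line of $P$ comes from the twelve triangulations of the
  hexagon having a long diagonal, and the second line from the two
  others. Substituting in \eqref{eq.kappa}, we find
  \begin{equation}
    \delta^4\kappa[0,5]\ \to\
    Q_0:=\frac{P}{X_{05}}-\rho_0\rho_2-\rho_1+1.
  \end{equation}
  Each term of $Q_0$ is, up to sign, a quotient of $j$ distinct even
  variables by $j$ distinct odd ones, with $j\leq2$.

  Cut the boundary into $2s$ blocks $B_i$, going from $5i$ to $5i+5$,
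  with $i\in\ZZ/2s$. Let $Q_i$ be the translate of $Q_0$ to $B_i$. By
  Lemma~\ref{lem.kappa}, $Q_i$ vanishes on each zero having an inner
  side of $B_i$ as an end.

  For $0\leq i<s$, choose $u\in\{5i+1,5i+2\}$ and
  $w\in\{5(i+s)+1,5(i+s)+2\}$, with $w-u$ odd if $i=0$ and even
  otherwise, and put
  \begin{equation}
    L_i=X_{uw}-X_{u+2,w}-X_{u,w+2}+X_{u+2,w+2}.
  \end{equation}
  Let $\Pi$ be the product of the four odd variables in $L_0$, and
  consider
  \begin{equation}
    \Phi=Q_0\cdots Q_{2s-1}\;\frac{L_0}{\Pi}\;L_1\cdots L_{s-1}\;
    \prod_{t=1}^{s-5}\frac1{X_{0,2t+5}}.
  \end{equation}
  The factors involve disjoint sets of variables. Each term of $\Phi$
  has $j+s-1$ even variables in its numerator and $j+3+(s-5)$ odd ones
  in its denominator, for some $0\leq j\leq4s$. It is therefore of the
  form \eqref{eq.ansatz}.

  Let us check that $\Phi$ vanishes on every $Z_V$. We may assume that
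  no end of $Z_V$ is an inner side of a block. Then the four interior
  vertices of each block are all in $V$ or all outside $V$. Both
  situations occur, since $V$ and its complement each contain two
  adjacent vertices. The blocks whose interior is in $V$ thus form a
  nonempty proper cyclic interval of $\ZZ/2s$, which cannot be stable
  under adding $s$. So $V$ separates the interiors of $B_i$ and
  $B_{i+s}$ for some $0\leq i<s$, and $L_i$ vanishes on $Z_V$.

  Finally, $\Phi$ has a pole along $X_{05}=0$ and does not involve
  $X_{16}$. Rotating the polygon by one step preserves the ansatz and
  the set of zeros, and turns $\Phi$ into a solution with a pole along
  $X_{16}=0$. These two solutions are linearly independent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACDFH}
N.~Arkani-Hamed, Q.~Cao, J.~Dong, C.~Figueiredo and S.~He,
\emph{Hidden zeros for particle/string amplitudes and the unity of
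colored scalars, pions and gluons}, arXiv:2312.16282.

\bibitem{AHST}
N.~Arkani-Hamed, S.~He, G.~Salvatori and H.~Thomas,
\emph{Causal diamonds, cluster polytopes and scattering amplitudes},
arXiv:1912.12948.

\bibitem{BR}
J.~V.~Backus and L.~Rodina,
\emph{Emergence of unitarity and locality from hidden zeros at one-loop
order}, arXiv:2503.03805.

\bibitem{BG}
F.~A.~Berends and W.~T.~Giele,
\emph{Recursive calculations for processes with $n$ gluons},
Nuclear Phys. B \textbf{306} (1988), 759--808.

\bibitem{CDHS}
Q.~Cao, J.~Dong, S.~He and C.~Shi,
\emph{A universal splitting of tree-level string and particle
scattering amplitudes}, arXiv:2403.08855.

\bibitem{PS}
N.~Proudfoot and D.~Speyer,
\emph{A broken circuit ring},
Beitr\"age Algebra Geom. \textbf{47} (2006), 161--166.

\bibitem{R1}
L.~Rodina,
\emph{Hidden zeros are equivalent to enhanced ultraviolet scaling and
lead to unique amplitudes in $\Tr$ theory}, arXiv:2406.04234.

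\bibitem{R2}
L.~Rodina,
\emph{Multiloop unitarity from Airy zeros}, arXiv:2611.14359.

\bibitem{R3}
L.~Rodina,
\emph{Beyond hidden zeros and uniqueness in $\Tr$: block and rod zeros
in any $\operatorname{Tr}(\phi^m)$}, arXiv:2611.24897.

\bibitem{RSN}
L.~Rodina, G.~Sellaroli and Y.~Ni,
\emph{A combinatorial origin of locality}, arXiv:2608.23008.

\bibitem{SW}
R.~Speicher and R.~Woroudi,
\emph{Boolean convolution}, in: Free probability theory,
Fields Inst. Commun. \textbf{12}, Amer. Math. Soc., 1997, 267--279.

\bibitem{Z}
K.~Zhou,
\emph{Towards new hidden zero and $2$-split of loop-level Feynman
integrands in $\Tr$ model}, arXiv:2604.13810.

\end{thebibliography}

\end{document}
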